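\documentclass[aps, prl, preprint]{revtex4-2}

\usepackage{bm, amsmath, amssymb}

\begin{document}

\title{Arbitrary pattern dynamics from surface shape alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Turing patterns that are at rest on a plane can oscillate or become chaotic on a curved surface,
  as Nishide and Ishihara found numerically [arXiv:2403.12442].
  Here, we ask which dynamics the shape of a surface can produce when the chemistry is held fixed.
  We prove that every smooth flow on a compact manifold occurs, up to an arbitrarily small $C^1$ error and a change of time unit,
  on an attracting invariant manifold of the reaction-diffusion equation on some axisymmetric surface.
  The result holds under an explicit nondegeneracy condition, which the Brusselator satisfies throughout its Turing regime.
  In particular, axisymmetric surfaces support chaotic attractors with any number of positive Lyapunov exponents,
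  arbitrarily close to the Turing bifurcation.
\end{abstract}

\maketitle

The shape of a surface influences the patterns that form on it.
It constrains the defects of active nematics~\cite{keber},
steers spiral waves~\cite{venkatesh},
and serves as a cue for cells and tissues~\cite{schamberger}.
For Turing patterns~\cite{turing},
most work has concerned the way in which curvature selects and positions a static profile~\cite{varea,frank,krause}.

Nishide and Ishihara discovered that curvature can also set a Turing pattern in motion~\cite{ni22}.
They later derived amplitude equations for modes with two different Laplace--Beltrami eigenvalues,
and their simulations of the Brusselator showed oscillations on an axisymmetric surface and chaos on a deformed sphere~\cite{ni24,joint}.
The amplitude equations also became chaotic when their coefficients were varied freely.
However, no method was available for passing from the coefficients back to a surface,
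and chaos was not found in the reaction-diffusion equation (RDE) on an axisymmetric surface near the bifurcation point.

Rigorous constructions of complex dynamics in diffusive systems have used controls other than shape alone.
Prescribed vector fields have been realized in scalar parabolic equations by designing a gradient-dependent nonlinearity~\cite{polacik},
also together with the domain~\cite{dancer}.
Chaos has been obtained by designing the coupling matrix of a network~\cite{nijholt} or the reaction terms~\cite{chirilus},
and universal computation by designing a reaction law with many species~\cite{cotler}.
The closest results known to us are those of Vakulenko~\cite{vakulenko97,vakulenko18},
who realized all structurally stable dynamics in RDEs.
In Ref.~\cite{vakulenko18} the nonlinearity is fixed, while the diffusion coefficients and space-dependent external sources are adjusted.

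In this Letter, we prove that the shape suffices.
The reaction term and the diffusion coefficients are given in advance, there are no sources,
and only the radius function of an axisymmetric surface is chosen.
We follow the invariant-manifold strategy of Refs.~\cite{polacik,vakulenko97}.
The new step is to place many eigenvalues at both edges of the unstable band
in such a way that the inverse problem for the resulting amplitude equations can be solved.

\paragraph{Model and Main Result.}
  As in Ref.~\cite{ni24}, we take a surface $(x,r(x)\cos\theta,r(x)\sin\theta)$ with periodic boundary conditions in $x$.
  The period is regarded as part of the shape. The RDE is
  \begin{align}
    \partial_t\bm u=D\Delta\bm u+\bm R(\bm u)~, \label{eq:RD}
  \end{align}
  with $\Delta$ the Laplace--Beltrami operator, $D$ a positive diagonal matrix, and $\bm R$ smooth.
  Around a uniform steady state $\bm u_0$ we write
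  $\bm R(\bm u_0+\bm U)=J\bm U+\bm Q(\bm U,\bm U)+O(|\bm U|^3)$, with $\bm Q$ symmetric and bilinear.

  We assume a Turing instability with band edges $0<\lambda_-<\lambda_+$, in the following sense.
  The matrix $J-\lambda D$ is stable (all its eigenvalues have negative real part) for every $\lambda\ge0$ outside $[\lambda_-,\lambda_+]$.
  At each edge it has a simple zero eigenvalue, and its other eigenvalues have negative real part.
  The critical eigenvalue $\mu(\lambda)$ satisfies $\mu'(\lambda_-)>0>\mu'(\lambda_+)$.
  For two species this is the usual Turing condition, since the trace is then negative and
  $\det(J-\lambda D)=(\lambda-\lambda_-)(\lambda-\lambda_+)\det D$.

  Let $\bm A_\pm$ and $\bm B_\pm$ be right and left null vectors of $J-\lambda_\pm D$, with $\bm B_\pm\cdot\bm A_\pm=1$.
  First-order perturbation theory, and the two ways of evaluating $\bm B_\pm\cdot J\bm A_\mp$, give
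  \begin{align}
    \bm B_\pm\cdot D\bm A_\pm=-\mu'(\lambda_\pm)~,\qquad \bm B_\pm\cdot D\bm A_\mp=0~. \label{eq:orth}
  \end{align}
  Put $\alpha_\pm=\bm B_\pm\cdot\bm Q(\bm A_+,\bm A_+)$, $\beta_\pm=\bm B_\pm\cdot\bm Q(\bm A_+,\bm A_-)$, and
  $\gamma_\pm=\bm B_\pm\cdot\bm Q(\bm A_-,\bm A_-)$.
  Our only condition on the nonlinearity is
  \begin{align}
    \Theta\equiv\beta_+\beta_--\gamma_+\alpha_-\neq0~,\qquad(\alpha_+,\gamma_-)\neq(0,0)~. \label{eq:nondeg}
  \end{align}
  The phase space consists of the continuous concentration fields on the surface, with the supremum norm.

  \medskip\noindent\textbf{Theorem.}
  {\itshape Fix $D$ and $\bm R$ with a Turing instability satisfying Eq.~(\ref{eq:nondeg}).
  Let $F$ be a smooth vector field on a compact manifold $\mathcal M$ without boundary, $\dim\mathcal M\ge1$, and let $\varepsilon>0$.
  Then there are a positive, periodic, real-analytic function $r(x)$, a constant $\tau>0$,
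  a vector field $\tilde F$ with $\|\tilde F-F\|_{C^1}<\varepsilon$,
  and a $C^1$ embedding $\iota$ of $\mathcal M$ into the phase space such that:

  (a) $\bm u(t)=\iota(z(\tau t))$ solves Eq.~(\ref{eq:RD}) whenever $\dot z=\tilde F(z)$;

  (b) every solution starting near $\iota(\mathcal M)$, axisymmetric or not,
  converges exponentially to a solution of the form (a) that starts nearby;

  (c) $|\bm u-\bm u_0|<\varepsilon$ on $\iota(\mathcal M)$, and $|r'(x)|<\varepsilon$.}
  \medskip

  Consider the Brusselator, $\bm R=(u^2v-bu-u+a,\,-u^2v+bu)^T$ and $D=\mathrm{diag}(D_u,D_v)$.
  It has a Turing instability exactly when
  \begin{align}
    b_c\equiv\big(1+a\sqrt{D_u/D_v}\big)^2<b<1+a^2~. \label{eq:regime}
  \end{align}
  Its null vectors are $\bm A_\pm=(1,-(1+\lambda_\pm D_u)/(\lambda_\pm D_v))^T$ and
  $\bm B_\pm\propto(a^2+\lambda_\pm D_v,\,a^2)^T$, so $\kappa_\pm\equiv\bm B_\pm\cdot(1,-1)^T\neq0$.
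  For $i,j\in\{+,-\}$,
  \begin{align}
    \bm Q(\bm A_i,\bm A_j)=(\chi_i+\chi_j)(1,-1)^T~,\qquad
    \chi_\pm=\frac{b}{2a}-\frac{a(1+\lambda_\pm D_u)}{\lambda_\pm D_v}~.
  \end{align}
  Hence $\alpha_+=2\kappa_+\chi_+$, $\gamma_-=2\kappa_-\chi_-$, and
  \begin{align}
    \Theta=\kappa_+\kappa_-(\chi_+-\chi_-)^2~. \label{eq:Theta}
  \end{align}
  Since $\chi_+\neq\chi_-$, the theorem applies at every point of the regime~(\ref{eq:regime}).

\paragraph{Persistence of Dynamics.}
  The proof is a sequence of reductions, so we first specify what each must preserve.
  Let $\mathcal U$ be the open $C^1$ ball of radius $\varepsilon$ around $F$.
  A compact invariant $C^1$ manifold $\mathcal N$ without boundary is \emph{normally attracting} if, for some $\Gamma>\Gamma_0\ge0$,
  the linearized flow is $O(e^{-\Gamma t})$ on the normal (quotient) bundle
  and the backward linearized flow is $O(e^{\Gamma_0t})$ on the tangent bundle.
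  An ordinary differential equation \emph{realizes the target} if it has such a manifold $\mathcal N$,
  together with a smooth map from a neighborhood of $\mathcal N$ to $\mathcal M$ that restricts to a diffeomorphism on $\mathcal N$
  and carries the vector field to a constant positive multiple of an element of $\mathcal U$.
  We use three standard results.

  (P1) A normally attracting manifold attracts a neighborhood exponentially, with asymptotic phase.
  Under a $C^1$-small change of the vector field near it, it persists as a $C^1$-close normally attracting manifold~\cite{fenichel71,hps}.
  Realizing the target is therefore a $C^1$-open property.

  (P2) Let $\dot z=X(z,w,\delta)$, $\delta\dot w=Y(z,w,\delta)$ be smooth and finite dimensional.
  Suppose that, over a compact region, $Y(z,w,0)=0$ has a smooth branch $w_0(z)$ on which $\partial_wY$ is stable.
  For small $\delta>0$ there is a locally invariant graph, $C^1$-close to this branch,
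  with a normal contraction rate of order $1/\delta$~\cite{fenichel79}.

  (P3) Let $\dot z=X_h(z,w)$, $\dot w=\mathcal B_hw+Y_h(z,w)$, with $z$ of fixed finite dimension and $w$ in a Banach space.
  Suppose that $\mathcal B_h$ generates an analytic semigroup with $\|e^{t\mathcal B_h}\|\le Ce^{-\Gamma_ht}$,
  where $C$ is fixed and $\Gamma_h\to\infty$ as $h\to0$.
  Suppose also that $Y_h$ and the first two derivatives of $X_h$ and $Y_h$ are uniformly bounded.
  For small $h$ there is an invariant graph $w=w_h(z)$, with $\|w_h\|_{C^1}\to0$,
  that attracts all solutions exponentially with asymptotic phase~\cite{henry,chowlu}.

  Suppose that $\mathcal N$ is normally attracting inside an invariant graph whose normal contraction rate exceeds $\Gamma_0$.
  Then it is normally attracting in the whole space, because the linearized flow on its normal bundle is block triangular.
  Thus, by (P1), if the limit $\dot z=X(z,w_0(z),0)$ in (P2) realizes the target, so does the full system for small $\delta$.

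\paragraph{Surfaces and Compartment Chains.}
  Our first reduction leads to a chain of $N$ well-mixed compartments,
  \begin{align}
    m_i\dot{\bm u}_i=c_iD(\bm u_{i+1}-\bm u_i)+c_{i-1}D(\bm u_{i-1}-\bm u_i)+m_i\bm R(\bm u_i)~, \label{eq:chain}
  \end{align}
  with arbitrary masses $m_i>0$ and conductances $c_i>0$.
  We abbreviate this as $\dot{\bm u}=-DL\bm u+\bm R(\bm u)$, where $L$ is the weighted graph Laplacian.
  Such limits are familiar for surfaces and domains with thin channels~\cite{cdv,morita}.
  We need the following version:
  \emph{if a chain realizes the target within distance $\varepsilon/2$ of $\bm u_0$, then the theorem holds.}

  By (P1), we may close the chain into a ring with a small conductance $c_N$.
  On a circle with coordinate $s$, mark points with $s_{i+1}-s_i=1/c_i$.
  Let $\rho_h(s)$ be the convolution of $\sum_im_i\delta(s-s_i)$ with the heat kernel at time $h$.
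  This function is positive and analytic. Define a surface by
  \begin{align}
    r=r_0\sqrt{\rho_h}~,\qquad \frac{dx}{ds}=\sqrt{\rho_h-(dr/ds)^2}~. \label{eq:surface}
  \end{align}
  For sufficiently small $r_0=r_0(h)>0$, this is an analytic periodic graph $r(x)$ with $\max r\to0$ and $\max|r'(x)|\to0$ as $h\to0$.
  Its metric is $\rho_h(ds^2+r_0^2d\theta^2)$, so
  \begin{align}
    \Delta=\rho_h^{-1}\partial_s^2+r^{-2}\partial_\theta^2~.
  \end{align}

  Consider first functions of $s$ alone.
  The unit ball of $H^1$ is precompact in the supremum norm,
  so $\int\rho_hfg\,ds\to\sum_im_if(s_i)g(s_i)$ uniformly on it.
  Consequently $(1-\rho_h^{-1}\partial_s^2)^{-1}$ converges in operator norm on $H^1$.
  The limit has rank $N$ and sends $f$ to the piecewise linear interpolant of $(1+L)^{-1}(f(s_i))_i$.
  Hence the first $N$ eigenvalues of $-\rho_h^{-1}\partial_s^2$ tend to those of $L$, while $\lambda_{N+1}\to\infty$.
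  Along a subsequence, the first $N$ eigenfunctions $W_l$, orthonormal with weight $\rho_h$,
  converge uniformly to the interpolants of an orthonormal eigenbasis of $L$.
  The orthogonal projection $\Pi$ onto their span is therefore uniformly bounded in the supremum norm on the surface.

  The inequality $\|f\|_\infty^2\le C\int(\rho_hf^2+f_s^2)\,ds$ holds uniformly in $h$,
  because the length of the circle and the total mass are fixed.
  We apply it to the $\theta$-independent component, and apply the maximum principle to each component $f_k(s)e^{ik\theta}$ with $k\neq0$.
  In the operator norm associated with $\|\cdot\|_\infty$, this gives
  \begin{align}
    \|e^{t\Delta}(1-\Pi)\|\le C\sup_{\lambda\ge\lambda_{N+1}}\sqrt{1+\lambda}\,e^{-t\lambda}
    +\sum_{k\neq0}e^{-tk^2/\max r^2}~. \label{eq:gap}
  \end{align}
  The right side tends to zero for each fixed $t>0$.
  Given $\Gamma$, it is less than $e^{-1}$ at $t=1/\Gamma$ once $h$ is small.
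  Since $e^{t\Delta}$ is a contraction, iteration yields $\|e^{t\Delta}(1-\Pi)\|\le e(1+\|\Pi\|)e^{-\Gamma t}$ for all $t\ge0$.

  Now cut off $\bm R$ smoothly outside the $\varepsilon$-ball around $\bm u_0$,
  and write $\bm u=\sum_l\bm z_lW_l+\bm w$ with $\Pi\bm w=0$.
  All hypotheses of (P3) hold.
  On the invariant graph, the equation for $(\bm z_l)$ converges in $C^1$, on bounded sets,
  to Eq.~(\ref{eq:chain}) written in the eigenbasis of $L$.
  Statements (a) and (b) then follow from (P1) and (P3).
  The concentration fields on the manifold converge uniformly to interpolants of the compartment values.
  This proves (c) and shows that the cutoff is inactive near the manifold.

\paragraph{Amplitude Equations.}
  We build the chain from \emph{cells}, each carrying one critical mode at each band edge, and weak \emph{links} between them.

  Choose $0<p<\lambda_-<q<\lambda_+$.
  A cell consists of three compartments with masses $(c_p/p,\,1,\,c_q/q)$, joined by the conductances
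  \begin{align}
    c_p=\frac{(\lambda_--p)(\lambda_+-p)}{q-p}~,\qquad c_q=\frac{(q-\lambda_-)(\lambda_+-q)}{q-p}~. \label{eq:cell}
  \end{align}
  Its nonzero eigenvalues solve $1+c_p/(p-\lambda)+c_q/(q-\lambda)=0$.
  They are $\lambda_\pm$, with eigenvectors
  \begin{align}
    \phi_\pm=\Big(\frac{p}{p-\lambda_\pm},\,1,\,\frac{q}{q-\lambda_\pm}\Big)~.
  \end{align}
  Let $\langle\cdot\rangle$ be the mass-weighted sum over the cell, and put $t_k=\langle\phi_+^{3-k}\phi_-^k\rangle$ for $k=0,\dots,3$.
  As $p\to0$,
  \begin{align}
    t_k\to1-q(q-\lambda_+)^{k-2}(q-\lambda_-)^{1-k}~.
  \end{align}
  This rational function of $q$ equals $1$ at $q=0$, so it has finitely many zeros.
  We fix $q$, and then a small $p$, such that all four $t_k$ are nonzero.

  A link is a chain of two or three compartments, attached at each end to a cell.
  Its Dirichlet eigenvalues $\nu_l$ can be any distinct positive numbers, as is classical for strings of beads~\cite{gk}.
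  Indeed, take a symmetric tridiagonal matrix $T$ with this spectrum and negative off-diagonal entries.
  The vector $\bm h=T^{-1}(\bm e_{\rm first}+\bm e_{\rm last})$ is positive.
  The masses $h_l^2$, interior conductances $-T_{l,l+1}h_lh_{l+1}$, and end conductances $h_{\rm first}$ and $h_{\rm last}$
  give a Dirichlet Laplacian similar to $T$.

  Solve $L\phi=\lambda\phi$ inside a link with boundary value $1$ at one end and $0$ at the other.
  By Cramer's rule, the flux delivered to the latter end is
  \begin{align}
    G(\lambda)=G_0\Big/\prod_l(\nu_l-\lambda)~,
  \end{align}
  in either direction, where $G_0$ is the product of the conductances divided by the product of the masses.
  We place one $\nu_l$ above $\lambda_+$, and either one or two below $\lambda_-$.
  This choice determines the common sign of $G(\lambda_\pm)$.
  The ratio $G(\lambda_+)/G(\lambda_-)$ tends to $0$ when a $\nu_l$ approaches $\lambda_-$, and to $\infty$ when one approaches $\lambda_+$.
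  A common rescaling of the masses and conductances changes $G_0$ alone.
  Thus $G(\lambda_+)$ and $G(\lambda_-)$ can be any two nonzero numbers of the same sign.

  We now arrange cells and links alternately.
  In cell $j$, we multiply all masses and conductances by $\bar m_j>0$
  and shift $\lambda_\pm$ in Eq.~(\ref{eq:cell}) by freely chosen multiples of $\delta$.
  In each link, we multiply all masses and conductances by $\delta$.
  Then $L=L_0+\delta L_1+O(\delta^2)$.
  With $\bm u=\bm u_0+\delta\bm U$ and the slow time $\delta t$, Eq.~(\ref{eq:chain}) becomes
  \begin{align}
    \dot{\bm U}=\delta^{-1}(J-DL_0)\bm U-DL_1\bm U+\bm Q(\bm U,\bm U)+O(\delta)~. \label{eq:slow}
  \end{align}
  Under $L_0$ the cells are autonomous and drive the links.
  Its eigenvalues are $0$, $\lambda_\pm$, and the $\nu_l$, and the $\lambda_\pm$ are semisimple because they differ from every $\nu_l$.
  Hence $J-DL_0$ has a semisimple zero eigenvalue and is stable on the complementary invariant subspace.
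  By (P2), the limit of Eq.~(\ref{eq:slow}) is its projection onto the kernel.

  Choose signs $\omega_j=\pm1$, and write an element of the kernel on cell $j$ as
  \begin{align}
    \bm U=\omega_j\big(C_j^+\phi_+\bm A_++C_j^-\phi_-\bm A_-\big)~.
  \end{align}
  On the links it is continued by solving $L_0\phi=\lambda_\pm\phi$.
  The left null vectors are $\phi_\pm\bm B_\pm$, weighted by the masses and supported on single cells.
  By Eq.~(\ref{eq:orth}), the term $DL_1$ does not mix the two band edges.
  The projection therefore gives the amplitude equations
  \begin{align}
    \bar m_j\dot C_j^\pm=\sigma_j^\pm C_j^\pm+k_j^\pm C_{j+1}^\pm+k_{j-1}^\pm C_{j-1}^\pm
    +\omega_j\bar m_jH^\pm(C_j^+,C_j^-)~, \label{eq:amp}
  \end{align}
  where $H^+(X,Y)=f_1X^2+f_2XY+f_3Y^2$, $H^-(X,Y)=g_1X^2+g_2XY+g_3Y^2$, and
  \begin{align}
    (f_1,f_2,f_3)&=(\alpha_+t_0,\,2\beta_+t_1,\,\gamma_+t_2)/\langle\phi_+^2\rangle~,\nonumber\\
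    (g_1,g_2,g_3)&=(\alpha_-t_1,\,2\beta_-t_2,\,\gamma_-t_3)/\langle\phi_-^2\rangle~,\\
    k_j^\pm&=-\mu'(\lambda_\pm)\,\phi_\pm(1)\phi_\pm(3)\,\omega_j\omega_{j+1}G_j(\lambda_\pm)/\langle\phi_\pm^2\rangle~.\nonumber
  \end{align}
  Here $G_j$ belongs to the link between cells $j$ and $j+1$.
  The factor $-\mu'(\lambda_\pm)\phi_\pm(1)\phi_\pm(3)$ is positive at both edges,
  so the link can be chosen to give any $k_j^+>0$ and $k_j^->0$.
  A shift of $\lambda_\pm$ by $\delta\lambda'$ in cell $j$ adds $\bar m_j\mu'(\lambda_\pm)\lambda'$ to $\sigma_j^\pm$ and changes no other coefficient.

  This solves the inverse problem for Eq.~(\ref{eq:amp}):
  \emph{the number of cells and all of $\bar m_j>0$, $k_j^\pm>0$, $\sigma_j^\pm\in\mathbb R$, and $\omega_j=\pm1$
  can be prescribed independently by the shape.}
  The forms $H^\pm$ are fixed.
  Since the two edges enter Eq.~(\ref{eq:amp}) in the same way, we may exchange their labels if $\alpha_+=0$.
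  Equation~(\ref{eq:nondeg}) then gives
  \begin{align}
    f_1\neq0~,\qquad f_2g_2-4f_3g_1\neq0~. \label{eq:fg}
  \end{align}

\paragraph{Global Coupling from a Local Chain.}
  Equation~(\ref{eq:amp}) couples only neighboring cells.
  We next turn the modes $C^-_j$ into a single variable shared by the whole chain.
  Given $X_j,Y_j>0$, choose $\sigma_j^\pm$ so that $(C_j^+,C_j^-)=(X_j,Y_j)$ is an equilibrium,
  and set $C_j^+=X_j(1+\xi_j)$ and $C_j^-=Y_j(1+\eta_j)$.
  Multiply the two equations by $X_j$ and $Y_j$, respectively.
  They become diffusion equations on the chain, with masses $\bar m_jX_j^2$ and $\bar m_jY_j^2$
  and conductances $k_j^+X_jX_{j+1}$ and $k_j^-Y_jY_{j+1}$.
  With the index $j$ omitted, their source terms are
  \begin{align}
  \begin{split}
    &f_1I^{(0)}\xi(1+\xi)+f_2I^{(1)}\eta(1+\xi)+f_3I^{(2)}\big[(1+\eta)^2-1-\xi\big]~,\\
    &g_1I^{(1)}\big[(1+\xi)^2-1-\eta\big]+g_2I^{(2)}\xi(1+\eta)+g_3I^{(3)}\eta(1+\eta)~,
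  \end{split}\label{eq:source}
  \end{align}
  where $I^{(k)}=\omega\bar mX^{3-k}Y^k$.

  Divide the cells into consecutive groups.
  Give the value $1/\delta$ to all conductances for $\eta$, and to the conductances for $\xi$ within each group.
  In the limit (P2), there is one $\xi$ for each group and one $\eta$ for the entire chain.
  Their masses and source terms are the sums of those of the merged cells.

  The four summed moments $I^{(k)}$ and the two summed masses of a group can be prescribed independently.
  To see this, take four cells with distinct ratios $X/Y$.
  Their vectors $(X^3,X^2Y,XY^2,Y^3)$ form a basis by the Vandermonde determinant,
  so the signed weights $\omega\bar m$ can produce any four moments (cells of weight zero are omitted).
  The replacement $(X,Y,\bar m)\to(cX,cY,\bar m/c^3)$ keeps the moments and, for large $c$, makes both masses as small as desired.
  Adding two cells that differ only in the sign $\omega$ then raises the masses to their prescribed positive values without changing the moments.

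  From now on $j$ labels groups, which we call sites.
  We take $I_j^{(3)}=0$ and put
  \begin{align}
    a_j=f_3I_j^{(2)}-f_1I_j^{(0)}~,\quad b_j=f_2I_j^{(1)}+2f_3I_j^{(2)}~,\quad d_j=2g_1I_j^{(1)}+g_2I_j^{(2)}~.
  \end{align}
  Expanding Eq.~(\ref{eq:source}) gives
  \begin{align}
    M_j\dot\xi_j&=K_j(\xi_{j+1}-\xi_j)+K_{j-1}(\xi_{j-1}-\xi_j)-a_j\xi_j+b_j\eta\nonumber\\
    &\quad+\big(f_3I_j^{(2)}-a_j\big)\xi_j^2+f_2I_j^{(1)}\xi_j\eta+f_3I_j^{(2)}\eta^2~, \label{eq:xi}\\
    M\dot\eta&=\sum_j\big[d_j\xi_j-g_1I_j^{(1)}\eta+g_1I_j^{(1)}\xi_j^2+g_2I_j^{(2)}\xi_j\eta\big]~. \label{eq:eta}
  \end{align}
  The masses $M_j,M>0$ and the conductances $K_j>0$ are arbitrary, and (P1) allows $K_j=0$ as well.
  By Eq.~(\ref{eq:fg}), the real numbers $a_j$, $b_j$, and $d_j$ are also arbitrary,
  and $I_j^{(1)}$ and $I_j^{(2)}$ are fixed linear functions of $(b_j,d_j)$.
  We write $f_3I_j^{(2)}=\vartheta b_j+\vartheta'd_j$.
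  This is where $\Theta\neq0$ is used:
  it makes the action $b_j$ of the shared mode on a site independent of the reverse action $d_j$.

\paragraph{Arbitrary Dynamics in the Amplitude Equations.}
  It remains to realize the target in Eqs.~(\ref{eq:xi}) and (\ref{eq:eta}).
  We reduce them to a general scalar equation of high order, and then embed the target in such an equation.

  Let $n=2\dim\mathcal M$.
  Choose $\Gamma_0$ to bound the growth rates of the backward linearized flows of all fields in $\mathcal U$, and fix $\Lambda>\Gamma_0$.
  Let $\mathsf A$ be $-\Lambda$ times the identity, minus the Laplacian of a path of $n$ vertices with unit weights.
  It is symmetric and tridiagonal, with unit off-diagonal entries and spectrum in $(-\infty,-\Lambda]$.
  Take vectors $\bm\ell_1,\dots,\bm\ell_P\in\mathbb R^n$, real numbers $\psi_i$ and $w_i$, and $\tau_0>0$.
  Put $E_i=1+\vartheta\psi_i$, $\bm\ell_0=\bm e_n$, and $\bm\ell_{P+1}=-\sum_{i=0}^P\bm\ell_i$.
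  We claim that the system
  \begin{align}
  \begin{split}
    \dot{\bm\zeta}_i&=\mathsf A\bm\zeta_i+\bm\ell_i\hat\eta\qquad(0\le i\le P+1)~,\\
    \tau_0\dot Z_i&=\bm e_n\cdot\bm\zeta_i+\psi_i\hat\eta-Z_i+E_iZ_i^2\qquad(1\le i\le P)~,\\
    \dot{\hat\eta}&=\textstyle\sum_{i=1}^Pw_iZ_i
  \end{split}\label{eq:net}
  \end{align}
  is a limit of Eqs.~(\ref{eq:xi}) and (\ref{eq:eta}).

  Represent each $\bm\zeta_i$ by a block of $n$ consecutive sites, joined with $K=1$.
  For $1\le i\le P$, follow the block by one readout site, attached with $K=\delta^3$.
  All other $K_j$ are zero.
  Set $M=\delta^2$ and $\eta=\delta^4\hat\eta$, and choose
  \begin{align*}
    \begin{array}{l|ccccc}
      & \xi_j & M_j & a_j & b_j & d_j\\ \hline
      \text{site $l$ of block $i$} & \delta^4(\bm\zeta_i)_l & 1 & \Lambda & (\bm\ell_i)_l & 0\\
      \text{readout $i$} & \delta^2Z_i & \tau_0\delta^5 & ~\delta^5-\delta^3~ & \delta^3\psi_i & \delta^4w_i
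    \end{array}
  \end{align*}
  At a block site, the retained terms are of order $\delta^4$,
  the flux from the readout is $O(\delta^5)$, and the quadratic terms are $O(\delta^8)$.
  At a readout, the terms of order $\delta^5$ cancel,
  those of order $\delta^7$ give the second line of Eq.~(\ref{eq:net}), and the rest are $O(\delta^8)$.
  In Eq.~(\ref{eq:eta}), the retained terms are of order $\delta^6$.
  The choice of $\bm\ell_{P+1}$ gives $\sum_jb_j=O(\delta^3)$ and hence $\sum_jI_j^{(1)}=O(\delta^3)$.
  Since $I^{(1)}_j$ and $I^{(2)}_j$ are $O(\delta^3)$ at the readouts, all other terms in that equation are $O(\delta^7)$.
  The rescaled vector field thus differs from Eq.~(\ref{eq:net}) by a polynomial field with coefficients $O(\delta)$, and (P1) applies.

  Next let $\tau_0\to0$, and define $S(y)=(1-\sqrt{1-4y})/2$.
  The readouts have the equilibria $Z_i=S(y_i)/E_i$, where $y_i=E_i(\bm e_n\cdot\bm\zeta_i+\psi_i\hat\eta)$.
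  We shall take $\bm\ell_i$ and $\psi_i$ so small, for $1\le i\le P$, that $E_i>0$ and $|y_i|<1/4$ near the manifold of interest.
  The fast eigenvalues $-\sqrt{1-4y_i}$ are then negative, and (P2) applies.

  Because $\bm e_n$ is a cyclic vector of $\mathsf A$, there are polynomials $\mathcal P_i$ with $\bm\ell_i=\mathcal P_i(\mathsf A)\bm e_n$.
  Each difference $\bm\zeta_i-\mathcal P_i(\mathsf A)\bm\zeta_0$ evolves by $e^{t\mathsf A}$.
  The subspace on which these differences vanish is therefore invariant, and it attracts at a rate of at least $\Lambda>\Gamma_0$.
  On it, the symmetry of $\mathsf A$ gives $\bm e_n\cdot\bm\zeta_i=\bm\ell_i\cdot\bm\zeta_0$, so that
  \begin{align}
    \dot{\bm\zeta}_0=\mathsf A\bm\zeta_0+\bm e_n\hat\eta~,\qquad
    \dot{\hat\eta}=\Phi\equiv\sum_{i=1}^P\frac{w_i}{E_i}\,S\big(E_i(\bm\ell_i\cdot\bm\zeta_0+\psi_i\hat\eta)\big)~. \label{eq:core}
  \end{align}

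  On any ball, $\Phi$ can approximate in $C^1$ any smooth function that vanishes at the origin.
  The argument is the one used for neural networks in Ref.~\cite{leshno}.
  The map $(\bm\ell,\psi)\mapsto(1+\vartheta\psi)(\bm\ell,\psi)$ is invertible near zero,
  so $\Phi$ is an arbitrary linear combination of functions $S(l)$, with $l$ a small linear form in $(\bm\zeta_0,\hat\eta)$.
  The Taylor coefficients of $S$ of order $k\ge1$ are Catalan numbers and do not vanish.
  For any linear form $l$, the $k$th difference quotient of $c\mapsto S(cl)$ at $c=0$ thus converges in $C^1$ to a nonzero multiple of $l^k$.
  These powers span the polynomials without a constant term, and the Weierstrass theorem in $C^1$ completes the argument.

  Let $y$ be the first component of $\bm\zeta_0$.
  Since $\mathsf A$ is tridiagonal with unit off-diagonal entries,
  the map $(\bm\zeta_0,\hat\eta)\mapsto\bm y=(y,\dot y,\dots,y^{(n)})$ is linear, triangular, and invertible.
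  It does not depend on $\Phi$, and $y^{(n+1)}$ equals $\Phi$ plus a fixed linear form.
  By (P1), it is therefore enough to realize the target, with the time unit unchanged, in an equation
  \begin{align}
    y^{(n+1)}=\Omega(y,\dot y,\dots,y^{(n)})~, \label{eq:scalar}
  \end{align}
  where $\Omega$ is any smooth function with $\Omega(\bm 0)=0$.

  For this we use the derivative form of Takens' theorem~\cite{takens}.
  For a generic pair of a vector field $F_1$ and a function $y$ on $\mathcal M$,
  the map $(y,F_1y,\dots,F_1^ny)$ with $n=2\dim\mathcal M$ is an embedding into $\mathbb R^{n+1}$.
  Choose such a smooth pair with $F_1\in\mathcal U$, and call the image $\mathcal N$.
  After adding a constant to $y$, we have $\bm0\notin\mathcal N$.
  Let $\Omega_0$ be a smooth extension of $F_1^{n+1}y$ from $\mathcal N$ to $\mathbb R^{n+1}$.
  For $\Omega=\Omega_0$, the manifold $\mathcal N$ is invariant and carries the flow of $F_1$, but it need not attract.

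  We make it attracting by adapting the weighted Gramian feedback of control theory~\cite{komornik}.
  Let $\bm y_t$ be the orbit of $\bm y\in\mathcal N$, and let $\Psi_t$ be the linearized flow for $\Omega_0$ on the normal bundle.
  Let $\bm b(\bm y)$ be the class of the last coordinate vector in the normal space at $\bm y$.
  Put $\bm b_t=\Psi_t^{-1}\bm b(\bm y_t)$ and, for some $\Gamma>\Gamma_0$,
  \begin{align}
    \mathsf W(\bm y)=\int_0^1(1-t)\,e^{-2\Gamma t}\,\bm b_t\bm b_t^T\,dt~.
  \end{align}
  This form depends smoothly on $\bm y$ and is positive definite.
  Indeed, a normal covector annihilating every $\bm b_t$ gives a solution $(\pi_0,\dots,\pi_n)$ of the adjoint equations
  $\dot\pi_l=-\pi_{l-1}-\pi_n\partial_l\Omega_0$, with $\pi_{-1}\equiv0$, for which $\pi_n=0$ on $[0,1]$.
  These equations force $\pi_{n-1},\dots,\pi_0$ to vanish in turn.

  Using a tubular neighborhood, choose a smooth $\Omega_1$ that vanishes on $\mathcal N$
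  and has the normal differential $\bm v\mapsto-\bm b^T\mathsf W^{-1}\bm v$.
  Set $\Omega=\Omega_0+\Omega_1$, cut off to zero near the origin.
  The flow on $\mathcal N$ is unchanged.
  In the frame transported by $\Psi_t$, a normal variation $\bm v$ and the form $\mathsf W(\bm y_t)$ obey
  \begin{align}
    \dot{\bm v}=-\bm b_t\bm b_t^T\mathsf W^{-1}\bm v~,\qquad
    \dot{\mathsf W}\ge-\bm b_t\bm b_t^T+2\Gamma\mathsf W~,
  \end{align}
  where the inequality follows from integration by parts. Hence
  \begin{align}
    \frac{d}{dt}\big(\bm v^T\mathsf W^{-1}\bm v\big)
    \le-\big(\bm b_t^T\mathsf W^{-1}\bm v\big)^2-2\Gamma\,\bm v^T\mathsf W^{-1}\bm v~.
  \end{align}
  The quantity $\bm v^T\mathsf W^{-1}\bm v$ does not depend on the frame, and it defines a metric on the normal bundle of the compact manifold $\mathcal N$.
  Normal variations therefore decay as $e^{-\Gamma t}$, and Eq.~(\ref{eq:scalar}) realizes the target.

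  We now retrace the reductions, fixing each small parameter before choosing the next.
  The target is realized successively by Eq.~(\ref{eq:core}), by Eq.~(\ref{eq:net}),
  by Eqs.~(\ref{eq:xi}) and (\ref{eq:eta}), by Eq.~(\ref{eq:amp}), and by the chain~(\ref{eq:chain}).
  In the last step $\bm u-\bm u_0=O(\delta)$, so the manifold lies within $\varepsilon/2$ of $\bm u_0$.
  Equation~(\ref{eq:surface}) then provides the surface, and the theorem is proved.

\paragraph{Chaotic Pattern Dynamics.}
  Any behavior that survives $C^1$-small perturbations of a flow now occurs in the RDE itself.
  Given an integer $m\ge1$, let $F$ generate the suspension of the product of $m$ copies of the torus map
  $\big(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\big)$.
  This is a transitive Anosov flow on a manifold of dimension $2m+1$.
  Every $C^1$-close flow is Anosov, has the same unstable dimension, and is orbit equivalent to it~\cite{katok}.
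  For small $\varepsilon$, the set $\iota(\mathcal M)$ is thus an attractor of Eq.~(\ref{eq:RD})
  with an open basin, a dense orbit, dense periodic orbits, and positive topological entropy.
  Every orbit on it has $m$ exponentially expanding directions, so every invariant probability measure on it has $m$ positive Lyapunov exponents.

  Similarly, a vector field on a ball extends to a sphere, and its hyperbolic attractors persist under $C^1$-small perturbations~\cite{katok}.
  By (b), they become attractors of the RDE.
  A single surface can therefore support any prescribed finite number of stable oscillations and chaotic attractors.

  These conclusions hold for the Brusselator however small $b-b_c>0$ is in Eq.~(\ref{eq:regime}).
  They cover both parameter sets of Ref.~\cite{ni24},
  $(a,b,D_u,D_v)=(2,4.5,0.5,1.8)$ and $(1.505,2.986,0.5,2.2)$, for which $b_c\approx4.22$ and $2.95$.
  For the first set, the simulations of Ref.~\cite{ni24} show a static pattern on a plane.
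  Chaos on axisymmetric surfaces near the Turing bifurcation, which was sought there, thus exists.

  The derivation also suggests why it is hard to find by a parameter search.
  If $\Theta=0$ and $f_2g_1>0$, then $(2g_1H^+/f_2,\,H^-)$ is a gradient, and Eq.~(\ref{eq:amp}) is a gradient system.
  By Eq.~(\ref{eq:Theta}), $\Theta=O(b-b_c)$.
  Near onset, independent values of $b_j$ and $d_j$ can therefore be reached only through a near cancellation between geometric terms.

\paragraph{Summary.}
  We proved that a fixed Turing system satisfying Eq.~(\ref{eq:nondeg}) reproduces any smooth flow on a compact manifold,
  to any $C^1$ accuracy and on an attracting invariant manifold, when only the shape of an axisymmetric surface is varied.
  The chemistry consequently places no bound on the dimension of the attractors, on their number,
  or on the number of positive Lyapunov exponents.
  The mechanism uses both edges of the unstable band.
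  Modes at one edge act as local variables, modes at the other connect them across the surface,
  and their quadratic interaction is nonreciprocal.

  The result is an existence theorem.
  The surfaces constructed are thin, with large ratios between their radii, and the dynamics are slow and of small amplitude.
  We have not estimated the size of the basins or the precision with which the shape must be made.
  How much of this freedom remains under bounds on curvature and area,
  as would apply to tissues, membranes, or gels, is an open question.

\end{document}
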